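# A short proof of Tošić's theorem on the Levi form of the energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an irreducible representation of a surface group in $\mathrm{GL}(n,\mathbb C)$, Tošić proved that the Levi form of the energy on Teichmüller space has the same kernel as the derivative of the harmonic conjugate. We give a short direct proof. We form the conjugate connection on the total space of a family of curves. Its curvature $F$ records the derivative of the harmonic conjugate, and the fibre integral of $\operatorname{tr}(F\wedge F)$ gives the Levi form. A pointwise symmetry of $F$ shows that the second is the squared norm of the first.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with Teichmüller space $\mathcal T_g$. Let $\rho:\pi_1\Sigma\to\mathrm{GL}(n,\mathbb C)$ be completely reducible. For $S\in\mathcal T_g$, let $E_\rho(S)$ be the energy of a $\rho$-equivariant harmonic map $\widetilde S\to\mathrm{GL}(n,\mathbb C)/\mathrm U(n)$. Multiplying the Higgs field of $(\rho,S)$ by $i$ gives another point $\mathcal R_\rho(S)$ of the character variety, called the *harmonic conjugate* of $\rho$.

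Given $v\in T_S\mathcal T_g$, choose a holomorphic disc $t=x+iy\mapsto S_t$ with $S_0=S$ and $\partial_xS_t|_{t=0}=v$. Put

$$\Delta_vE_\rho=(\partial_x^2+\partial_y^2)E_\rho(S_t)\big|_{t=0},\qquad K_\rho(S)=\{v:\Delta_vE_\rho=0\}.$$

Thus $\Delta_vE_\rho$ is four times the Levi form evaluated on $v$. We prove the main theorem of Tošić [17, Theorem 1.1] in the following quantitative form. The normalizations are fixed in §2.

**Theorem.** *Let $\rho$ be irreducible. Then $E_\rho$ and $\mathcal R_\rho$ are smooth, and for all $S\in\mathcal T_g$ and $v\in T_S\mathcal T_g$,*

$$\Delta_vE_\rho=\|d\mathcal R_\rho(v)\|^2 .$$

*In particular, $E_\rho$ is plurisubharmonic and $K_\rho(S)=\ker d_S\mathcal R_\rho$.*

### Previous proofs

Plurisubharmonicity is due to Toledo [16]. I know of three treatments of the kernel in this setting.

* **Tošić [17]** refines Toledo's second variation computation and describes $K_\rho$ by a system of equations. He then constructs a moduli space of Higgs bundles over a varying surface in order to compute $\ker d\mathcal R_\rho$. Each inclusion between the two kernels requires a Bochner argument.

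* **Collier, Toulisse and Wentworth [1]** construct the joint moduli space of Higgs bundles over $\mathcal T_g$, for semisimple groups, together with a Hermitian form on it. Their Theorems B and C express the Levi form as a squared norm. They identify its kernel with the complex tangencies of the isomonodromic foliation.

* **Hitchin [7, §§2.2, 3, 4.2]** gives the shortest earlier proof that I know. It starts from the Kähler structure of the Higgs moduli space. It uses that the Kähler form is the real part of Goldman's form, that the energy gives a moment map for the circle action, and that the first variation of the energy is the real part of a holomorphic function. Averaging over the circle gives a symplectic connection over $\mathcal T_g$. Its curvature equations express the Levi form as a Poisson bracket, and hence as a squared norm.

### What is new

The contribution here is the proof. The displayed formula is a version of the norm formulas in [1, 7].

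We work with one flat bundle over one disc of curves and compute the curvature of one connection. We use no variation formula for the energy and no moduli space of Higgs bundles. We use no symplectic or Kähler geometry of the character variety, only the description of its tangent space. The linearized harmonic map equation appears only in the routine smoothness lemma of §4, and every approach needs this smoothness.

Some ingredients have a history. Identity (4) below is a form of the Siu–Sampson $\partial\bar\partial$-Bochner formula [13, 15], in the version of Ohnita and Valli (see [12, Proposition 4.12]). We prove it from scratch. Kim, Wan and Zhang [11] proved plurisubharmonicity by fibre integration, and Huang [9] linked the Levi form to an identity of Siu–Sampson type. Harmonic metrics on the total space of a family also appear in [8].

The step that I believe is new is to extend the *conjugate* connection to the total space. The Bochner term then becomes its Chern–Weil form. Its mixed curvature is automatically the harmonic representative of $d\mathcal R_\rho(v)$, which gives both inclusions at once.

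## 2. Definitions and standard facts

Let $(V,D)$ be a flat complex vector bundle over a manifold with complex structure $J$. Let $h$ be any Hermitian metric on $V$. Products of $\operatorname{End}V$-valued forms are wedge products. The adjoint of a form is defined by $a^*(u,\dots)=a(u,\dots)^*$ on real tangent vectors. We use one symbol for a connection and its exterior covariant derivatives.

Write uniquely $D=\nabla+\Psi$, with $\nabla$ unitary and $\Psi^*=\Psi$. Put $\phi=\Psi^{1,0}$, so that $\Psi=\phi+\phi^*$. The *conjugate connection* is

$$\widehat D=\nabla+i\phi-i\phi^* .$$

The skew-Hermitian and Hermitian parts of $D^2=0$ are

$$F_\nabla=-\Psi^2,\qquad B:=\nabla\phi=-\nabla\phi^* .\tag{1}$$

Hence $B^*=-B$. Also $B$ has type $(1,1)$, because $\nabla\phi$ has no $(0,2)$-part and $\nabla\phi^*$ has no $(2,0)$-part. The curvature of $\widehat D$ is

$$F=-(\phi+\phi^*)^2+2iB-(\phi-\phi^*)^2=2iB-2(\phi\phi+\phi^*\phi^*).\tag{2}$$

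Now let the base be a compact Riemann surface $S$, and let $D$ have holonomy $\rho$. On 1-forms, the Hodge star and the $L^2$ product are

$$\star a=-a\circ J,\qquad \langle a,b\rangle=\int_S\operatorname{tr}(a\wedge\star b^*).$$

The metric $h$ is *harmonic* if $\nabla{\star}\Psi=0$. This is the harmonic map equation for the equivariant map defined by $h$. On a curve, (2) reads $F=2iB=-\nabla{\star}\Psi$. So $h$ is harmonic exactly when $\widehat D$ is flat.

In that case $D$ corresponds to the Higgs bundle $(V,\nabla^{0,1},\phi)$, and $\widehat D$ corresponds to $(V,\nabla^{0,1},i\phi)$. Thus

$$\mathcal R_\rho(S)=[\text{holonomy of }\widehat D],\qquad E_\rho(S)=\tfrac12\|\Psi\|^2=i\int_S\operatorname{tr}(\phi\phi^*).$$

The second formula fixes the scale of the standard metric on $\mathrm{GL}(n,\mathbb C)/\mathrm U(n)$.

We quote three classical facts, which underlie the statement of the theorem.

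**(A)** An irreducible flat bundle on $S$ has a harmonic metric, unique up to a positive constant [2, 3]. Its conjugate is again irreducible, since irreducibility corresponds to stability of the Higgs bundle [6, 14] and stability is unchanged by $\phi\mapsto i\phi$.

**(B)** Near an irreducible flat connection $D'$, the character variety is a manifold with tangent space $H^1(\Sigma;\operatorname{End}V,D')$. A smooth family of flat connections defines a smooth map into it. The velocity of a path $D'_x$ is the class of the closed form $\partial_xD'_x$ [5, §1].

**(C)** A holomorphic disc $\mathbb D\to\mathcal T_g$, $t\mapsto S_t$, is induced by a proper holomorphic submersion $\pi:X\to\mathbb D$ with fibres $S_t$. Smoothly, $X=\Sigma\times\mathbb D$, compatibly with $\pi$ and the markings [10, Chapter 6].

The norm in the theorem is the usual Hodge norm on $H^1$: the least $L^2$ norm of a representative.

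## 3. Proof of the theorem

**Lemma 1.** *For any flat bundle with any Hermitian metric over a manifold of complex dimension two, the curvature $F$ of $\widehat D$ satisfies*

$$F(Ju,Jw)=F(u,w)^*\quad\text{for all real tangent vectors }u,w,\tag{3}$$

$$\operatorname{tr}F^2=4\,\partial\bar\partial\operatorname{tr}(\phi\phi^*).\tag{4}$$

*Proof.* In (2), the term $2iB$ is Hermitian and of type $(1,1)$. The other term has type $(2,0)+(0,2)$, and it is skew-Hermitian because $(\phi\phi)^*=-\phi^*\phi^*$. Since $J$ acts on these types by $+1$ and $-1$ respectively, (3) follows.

By (1), we have $\bar\partial\operatorname{tr}(\phi\phi^*)=\operatorname{tr}(B\phi^*)$. Also $\nabla B=[F_\nabla,\phi]=\phi\Psi^2-\Psi^2\phi$, whose $(2,1)$-part is $\phi\phi\phi^*-\phi^*\phi\phi$. Every 4-form has type $(2,2)$, so

$$\partial\bar\partial\operatorname{tr}(\phi\phi^*)=d\operatorname{tr}(B\phi^*)=\operatorname{tr}\big((\nabla B)\phi^*\big)-\operatorname{tr}B^2=2\operatorname{tr}(\phi\phi\phi^*\phi^*)-\operatorname{tr}B^2 .$$

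Squaring (2) gives $\operatorname{tr}F^2=8\operatorname{tr}(\phi\phi\phi^*\phi^*)-4\operatorname{tr}B^2$. This proves (4). ∎

Now take a holomorphic disc tangent to $v$, with its family $\pi:X=\Sigma\times\mathbb D\to\mathbb D$. Pull back to $X$ the flat bundle $(V,D)$ with holonomy $\rho$.

By the implicit function theorem (Lemma 2 below), suitably normalized harmonic metrics depend smoothly on the complex structure. So $E_\rho$ and $\mathcal R_\rho$ are smooth, and the harmonic metrics $h_t$ on the fibres form a smooth metric $h$ over $X$.

Let $\widehat D$ be the conjugate connection of $(V,D,h)$ **on $X$**, and let $F$ be its curvature.

**Step 1: $F$ records $d\mathcal R_\rho$.** Each fibre $S_t$ is a complex submanifold of $X$. Hence $\widehat D$ restricts on it to the conjugate connection $\widehat D_t$ of $h_t$, which is flat with holonomy $\mathcal R_\rho(S_t)$. Write

$$\widehat D=\widehat D_t+dx\,(\partial_x+p)+dy\,(\partial_y+q),$$

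where $p,q$ are sections of $\operatorname{End}V$. Since $\widehat D_t$ is flat,

$$F=dx\wedge\alpha+dy\wedge\beta+\gamma\,dx\wedge dy,$$

where $\gamma$ is a section of $\operatorname{End}V$ and

$$\alpha=\partial_x\widehat D_t-\widehat D_tp,\qquad \beta=\partial_y\widehat D_t-\widehat D_tq .$$

Thus $\alpha$ and $\beta$ are $\widehat D_t$-closed 1-forms on $S_t$. By (B), at $t=0$ we have $[\alpha]=d\mathcal R_\rho(v)$.

**Step 2: the symmetry.** As $\pi$ is holomorphic, $J\partial_x-\partial_y$ is tangent to the fibres. Moreover, $F$ vanishes on pairs of vectors tangent to a fibre. For $u$ tangent to a fibre, (3) therefore gives

$$\beta(Ju)=F(\partial_y,Ju)=F(J\partial_x,Ju)=F(\partial_x,u)^*=\alpha(u)^* .$$

That is,

$$\beta=\star\alpha^* .\tag{5}$$

**Step 3: integration over the fibres.** Let $\pi_*$ denote fibre integration, so that $E(t):=E_\rho(S_t)$ equals $\pi_*\big(i\operatorname{tr}(\phi\phi^*)\big)$. Since $\pi$ is a proper holomorphic submersion, $\pi_*$ commutes with $\partial$ and $\bar\partial$. By Step 1,

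$$\operatorname{tr}F^2=-2\,dx\wedge dy\wedge\operatorname{tr}(\alpha\wedge\beta).$$

Hence (4) gives

$$(E_{xx}+E_{yy})\,dx\wedge dy=2i\,\partial\bar\partial E=-\tfrac12\,\pi_*\operatorname{tr}F^2=\Big(\int_{S_t}\operatorname{tr}(\alpha\wedge\beta)\Big)\,dx\wedge dy .$$

Setting $t=0$ and using (5), we obtain

$$\Delta_vE_\rho=\|\alpha\|^2 .\tag{6}$$

**Step 4: conclusion.** Since $\beta$ is closed, (5) and Stokes' theorem give

$$\langle\widehat D_0s,\alpha\rangle=\int_S\operatorname{tr}(\widehat D_0s\wedge\beta)=\int_Sd\operatorname{tr}(s\beta)=0\tag{7}$$

for every section $s$ of $\operatorname{End}V$. So $\alpha$ has the least norm in its class $d\mathcal R_\rho(v)$, and this class vanishes if and only if $\alpha=0$. Together with (6), this proves the theorem. ∎

## 4. Smooth dependence of the harmonic metric

For completeness we prove the smoothness used above. This is the standard implicit function argument of Eells and Lemaire [4]; compare [17, §4]. The flat bundle stays fixed.

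**Lemma 2.** *Let $(V,D)$ be an irreducible flat bundle on $\Sigma$. Let $J_t$ be a smooth finite-dimensional family of complex structures. Fix $o\in\Sigma$, and scale the harmonic metrics $h_t$ so that they all induce the same metric on $\det V_o$. Then $h_t(z)$ is smooth in $(z,t)$.*

*Proof.* Fix $t_0$ and a non-integer $r>0$, and put $h=h_{t_0}$. Every metric with the given normalization has the form $h(e^{-s}\cdot,e^{-s}\cdot)$, where $s=s^*$ and $\operatorname{tr}s(o)=0$. Decompose $e^{-s}\circ D\circ e^{s}=\nabla_s+\Psi_s$ with respect to $h$. The metric is harmonic for $J_t$ exactly when

$$T(t,s):=\nabla_s\star_t\Psi_s=0 .$$

The 2-form $T(t,s)$ is Hermitian, and its trace is exact. So $T$ is a smooth family of maps between the Hölder spaces

$$\{s\in C^{r+2}:s=s^*,\ \operatorname{tr}s(o)=0\}\longrightarrow\Big\{\tau\in C^r:\tau=\tau^*,\ \int_\Sigma\operatorname{tr}\tau=0\Big\}.$$

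To first order in $s$, we have $\nabla_s=\nabla+[\Psi,s]$ and $\Psi_s=\Psi+\nabla s$. The $s$-derivative of $T$ at $(t_0,0)$ is therefore the elliptic operator

$$Ls=\nabla{\star}\nabla s+[[\Psi,s],\star\Psi],$$

where the brackets are graded commutators. For Hermitian $s,s'$, integration by parts gives

$$-\int_\Sigma\operatorname{tr}(s'Ls)=\langle\nabla s,\nabla s'\rangle+\langle[\Psi,s],[\Psi,s']\rangle .$$

So $L$ is formally self-adjoint on Hermitian sections, and its kernel consists of the $D$-parallel ones. By Schur's lemma, this kernel is $\mathbb R\cdot\mathrm{id}$. By the Fredholm alternative, $L$ is an isomorphism between the two spaces displayed above.

The implicit function theorem now gives solutions $s(t)\in C^{r+2}$ depending smoothly on $t$ near $t_0$. Each is smooth by elliptic regularity, so it describes $h_t$ by the uniqueness in (A). Since $t_0$ and $r$ are arbitrary, the lemma follows. ∎

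## 5. Complement: Tošić's analytic criterion

The proof of the theorem is complete. Tošić derives his results from an explicit description of $K_\rho$ [17, Theorem 1.6]. We did not need it, but it can be read off from the same curvature form. Write $\bar\partial=\nabla^{0,1}$ on $\operatorname{End}V$.

**Corollary.** *Let $\rho$ be completely reducible, and let the Beltrami form $\mu$ represent $v\in T_S\mathcal T_g$. Then $v\in K_\rho(S)$ if and only if some section $\xi$ of $\operatorname{End}V$ over $S$ satisfies*

$$\mu\phi=\bar\partial\xi,\qquad[\phi,\xi]=0 .\tag{8}$$

*Proof.* Give $V$ over $X$ the direct sum of the metrics that Lemma 2 provides on its irreducible summands. The forms $\alpha,\beta$ are still closed, and (5)–(7) hold with the same proofs. We must show that (8) is solvable exactly when $\alpha=0$.

The vector field $Z=\frac12(\partial_x-iJ\partial_x)$ is a $(1,0)$ lift of $\partial/\partial t$. So $\bar\partial Z|_S$ represents the Kodaira–Spencer class $v$, up to a sign convention that does not affect the solvability of (8). Solvability depends only on the class of $\mu$: if $\mu$ changes by $\bar\partial w$, change $\xi$ by $\phi(w)$. We may therefore take $\mu=\bar\partial Z|_S$.

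Put $\xi_0=\phi(Z)|_S$. Since $B=\bar\partial\phi$, the Leibniz rule gives $\iota_ZB|_S=\mu\phi-\bar\partial\xi_0$. Contracting (2) with $2Z$ yields

$$\alpha-i\beta=4i\big(\mu\phi-\bar\partial\xi_0-i[\phi,\xi_0]\big).\tag{9}$$

If $\alpha=0$, then $\beta=0$ by (5). Separating types in (9) shows that $\xi_0$ solves (8).

Conversely, let $\xi$ solve (8), and put $s=\xi-\xi_0$. Then (9) becomes

$$\alpha-i\beta=4i\big(\bar\partial s+i[\phi,s]\big)=2i\,\widehat D_0s+2\star\big(\widehat D_0(s^*)\big)^* .$$

The last equality uses $\big(\widehat D_0(s^*)\big)^*=\nabla s-[i\phi-i\phi^*,s]$, and that $\star$ acts by $-i$ on $(1,0)$-forms and by $i$ on $(0,1)$-forms.

The first term on the right is orthogonal to $\alpha$ by (7). So is the second, because $\alpha$ is closed:

$$\big\langle\alpha,\star\big(\widehat D_0(s^*)\big)^*\big\rangle=-\int_S\operatorname{tr}\big(\alpha\wedge\widehat D_0(s^*)\big)=0 .$$

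Finally, $\langle\alpha,\beta\rangle=-\int_S\operatorname{tr}(\alpha\wedge\alpha)=0$ by (5). Hence $\|\alpha\|^2=\langle\alpha,\alpha-i\beta\rangle=0$. ∎
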